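\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Int}{\operatorname{int}}

\title{Finiteness for the Kirby-Thompson invariant of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, up to connected sums with $S^1\times S^3$, $S^2\times S^2$ and $\pm\CP$, only finitely many closed smooth 4-manifolds have Kirby-Thompson invariant below a given bound. In particular, the invariant is unbounded on every infinite family of distinct smooth structures on a closed 4-manifold.
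\end{abstract}

\section{Introduction}

Every closed orientable 3-manifold is a union of two handlebodies. Hempel measured the complexity of such a \textbf{Heegaard splitting} by a distance in the curve complex \cite{Hem}. A basic question about any complexity of manifolds is whether it is finite-to-one. For instance, finitely many closed irreducible 3-manifolds have a given Matveev complexity \cite{Mat}, and Martelli showed that finitely many closed 4-manifolds have a special shadow with a given number of vertices \cite{Mar}.

In dimension four, the role of Heegaard splittings is played by the \textbf{trisections} of Gay and Kirby \cite{GK}. Kirby and Thompson assigned to a trisection $\T$ the normalized length $\Lcal(\T)$ of a shortest loop of a certain kind in the cut complex. Minimizing over the trisections of $X$ gives an invariant $\Lcal(X)$ \cite{KT}. They proved that $\Lcal(X)\leq 1$ only if $X$ is \textbf{standard}, that is, a connected sum of copies of $S^4$, $S^1\times S^3$, $S^2\times S^2$, $\CP$ and $\CPb$. Ogawa extended this to $\Lcal(X)\leq 2$ \cite{Oga}. Asano, Naoe and Ogawa found a manifold with $\Lcal(X)=6$, and showed that $\Lcal(X)$ is at least a constant times $\sqrt{\log|H_1(X)|}$ when $H_1(X)$ is finite \cite{ANO}.

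The last bound sees only homology. As far as we know, it has remained open whether $\Lcal$ is finite-to-one in any sense, even on the smooth structures of one topological manifold. The difficulty is that the length of a loop bounds neither the genus of the surface nor the intersection numbers between its curves. Our main theorem settles this problem, extending the results of Kirby-Thompson and Ogawa from $n\leq 2$ to every $n$.

\begin{theorem}\label{thm:main}
For every $n$ there is a finite set $\mathcal X_n$ of closed oriented smooth 4-manifolds such that every $X$ with $\Lcal(X)\leq n$ is diffeomorphic to the connected sum of a member of $\mathcal X_n$ and a standard manifold.
\end{theorem}

Standard manifolds have $\Lcal=0$, so these summands cannot be omitted. Each of the four nontrivial standard pieces increases $b_1+b_2$, and we obtain the following.

\begin{corollary}\label{cor:main}
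Fix integers $n$ and $b$.
\begin{enumerate}[(i)]
\item Finitely many $X$ satisfy $\Lcal(X)\leq n$ and have no summand $S^1\times S^3$, $S^2\times S^2$ or $\pm\CP$.
\item Finitely many $X$ satisfy $\Lcal(X)\leq n$ and $b_1(X)+b_2(X)\leq b$.
\item If $X_1,X_2,\dots$ are homotopy equivalent and pairwise non-diffeomorphic, then $\Lcal(X_k)\to\infty$.
\end{enumerate}
\end{corollary}

Our starting point is the method used by Aranda, Pongtanapaisan and Zhang \cite{APZ} for the Kirby-Thompson invariants of knotted surfaces, the first of which was introduced by Blair, Campisi, Taylor and Tomova \cite{BCTT}. A short loop on a large surface leaves many curves fixed, and in \cite{APZ} a fixed reducing curve forces a bridge trisection to be reducible or stabilized. We apply this principle in the cut complex to bound the genus. We then show that on a given surface a short loop can be untwisted without changing its trisection. The two steps are summarized here.

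\begin{theorem}\label{thm:summary}
There is a constant $C$ such that the following hold for all $n$ and $g$.
\begin{enumerate}[(i)]
\item If $\Lcal(X)\leq n$, then $X\cong X'\# Z$, where $Z$ is standard and $X'$ has a trisection $\T'$ of genus at most $C(n+1)^2$ with $\Lcal(\T')\leq n$.
\item Up to diffeomorphism, finitely many trisections $\T$ of genus $g$ satisfy $\Lcal(\T)\leq n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows by applying Theorem \ref{thm:genus} repeatedly. Part (ii) is Theorem \ref{thm:fixedgenus}.
\end{proof}

Theorem \ref{thm:main} is an immediate consequence. In contrast with \cite{APZ}, fixed curves in the cut complex do not directly give a reduction. Most of them form short cycles, and such a cycle can carry a power of a Dehn twist as monodromy. We interpret these cycles as spheres in $\pm\CP$ and $S^2\times S^2$, and cancel them against each other in the 4-manifold. Chains of curves running around the loop also appear in \cite{KT,Oga,ANO}, and their monodromy was studied by Behrens \cite{Beh} and Hayano \cite{Hay}. The proof of part (ii) is a shortening argument in the spirit of Rips and Sela \cite{RS}. It carries a limiting lamination along a path of curves, an idea of Kobayashi \cite{Kob} and Luo (see \cite{MM1}).

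Section 2 recalls trisections and describes the exteriors of certain spheres. Section 3 defines $\Lcal$ and proves finiteness in a fixed genus. Section 4 is combinatorial and studies the curves that a loop leaves fixed. Section 5 proves the genus bound and closes with examples.

\section{Trisections of 4-manifolds}

We refer to \cite{GK} for details. Manifolds are smooth and oriented, diffeomorphisms preserve orientation, and $X$ is a closed connected 4-manifold. A \textbf{cut system} on a closed surface $\Sigma$ of genus $g$ is a set of $g$ disjoint simple closed curves with connected complement. It determines a handlebody bounded by $\Sigma$, in which every curve disjoint from the system bounds a disk.

A \textbf{trisection} of $X$ is a decomposition into three 4-dimensional 1-handlebodies that meet pairwise in handlebodies $H_\alpha,H_\beta,H_\gamma$ with common boundary $\Sigma$. To rebuild $X$, attach $H_\alpha\times I$, $H_\beta\times I$ and $H_\gamma\times I$ to $\Sigma\times D^2$ over three disjoint arcs of $\partial D^2$, and fill the three boundary components with 1-handlebodies. The filling is unique by \cite{LP}, so the triple of handlebodies determines the trisection. Attaching $H_\alpha\times I$ amounts to attaching 2-handles along a cut system, with the surface framing, followed by a 3-handle.

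\subsection{New 4-manifolds from old}

A separating curve that bounds disks in all three handlebodies splits the trisection as a connected sum. We also need a second source of summands.

\begin{definition}
A compact 4-manifold is \textbf{elementary} if it is obtained from $S^1\times B^3$ by surgeries on disjoint interior loops and connected sums with standard manifolds. It is \textbf{even} if the loops can be chosen to represent even multiples of the generator of $\pi_1(S^1\times B^3)$.
\end{definition}

\begin{lemma}\label{lem:insert}
Let $X$ be obtained from $X'$ by replacing a tubular neighborhood of a loop $d$ with an elementary manifold $E$. Suppose that $d$ is null-homotopic, or that $E$ is even and $d^2$ is null-homotopic. Then $X$ is the connected sum of $X'$ and a standard manifold.
\end{lemma}
\begin{proof}
Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{LP}. So, for any gluing map, $X$ is obtained from $X'$ by standard connected sums and surgeries on null-homotopic loops. Each such surgery is a connected sum with an $S^2$-bundle over $S^2$ \cite[Section 5.2]{GS}, which is standard.
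\end{proof}

\subsection{Families of knotted spheres}

Consider a trisection diagram for a manifold $Z$, with two marked points $z,w$ away from the curves. This \textbf{doubly pointed diagram} determines a sphere $S\subset Z$. The sphere meets $\Sigma$ in $\{z,w\}$, each handlebody in a trivial arc missing the disks bounded by the curves, and each sector in a trivial disk. The connected sum of two diagrams at marked points represents the connected sum of the pairs \cite{MZ,GM}. We write $E(S)$ for the exterior of $S$.

Let $L_+$ and $Q_+$ be the pairs formed by $\CP$ with a line and with a smooth conic, and let $L_-$ and $Q_-$ be their mirror images. The spheres in $L_\pm$ and $Q_\pm$ have self-intersection $\pm1$ and $\pm4$, respectively. Complex conjugation reverses their orientations, so connected sums of these pairs are unambiguous. By \cite[Proposition 3.2]{MZ}, they are the only pairs with a doubly pointed diagram of genus one whose sphere is not unknotted. The exterior of a line is a ball. The exterior of a conic is a tubular neighborhood of $\mathbb{RP}^2$, and a meridian generates its fundamental group $\Z/2$.

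\begin{lemma}\label{lem:conics}
Let $(Z,S)$ be a connected sum of copies of $L_\pm$ and $Q_\pm$ with $S\cdot S=0$. Then $E(S)$ is elementary. If only $Q_\pm$ occur, then it is even.
\end{lemma}
\begin{proof}
Since $S\cdot S=0$, the summands can be grouped into copies of
\[ L_+\#L_-,\qquad Q_+\#4L_-,\qquad Q_-\#4L_+,\qquad Q_+\#Q_-.\]
Summing with $L_-$ means blowing up a point of the sphere and taking its proper transform. So $L_+\#L_-$ is a fiber of $\CP\#\CPb\to\mathbb{CP}^1$. Its exterior $S^2\times D^2$ is the surgery of $S^1\times B^3$ along its core. Likewise, $Q_+\#4L_-$ is a smooth fiber of the pencil of conics through four points. That fibration is an $S^2$-bundle blown up three times, so the exterior is $(S^2\times D^2)\#3\CPb$. The third pair is the mirror image of the second.

Let $E$ be the exterior of a conic. It has one handle of each index $0,1,2$, and the 2-handle is attached along twice the generator. Hence its double $\partial(E\times I)$ is the surgery of $S^1\times S^3$ along a loop representing twice the generator. The exterior of $Q_+\#Q_-$ consists of two copies of $E$ glued along a Heegaard solid torus of $\partial E$, so it is the exterior of a meridian of the conic in the double. This meridian is homotopic, and hence isotopic, to $S^1\times\{pt\}$. Thus the exterior of $Q_+\#Q_-$ is even.

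Finally, $E(S_1\#S_2)$ is the union of $E(S_1)$ and $E(S_2)$ along solid tori made of meridian circles. Suppose both $E(S_i)$ are elementary. Since diffeomorphisms of $S^1\times S^2$ extend, we may take each solid torus to be $S^1\times D^2\subset\partial(S^1\times B^3)$. The two copies of $S^1\times B^3$ then form one copy, with the same generator of $\pi_1$. So the union is elementary, and it is even if both pieces are.
\end{proof}

\section{Kirby-Thompson invariants}

Curves are considered up to isotopy. Two cut systems are \textbf{adjacent} if they share $g-1$ curves and the remaining two curves are disjoint or equal. Adjacent systems determine the same handlebody. Two cut systems $\{a_i\}$ and $\{b_i\}$ form a \textbf{good pair} if, in a suitable order, $a_i$ and $b_i$ are equal or meet once, and $a_i\cap b_j=\emptyset$ for $i\neq j$. We call $a_i$ and $b_i$ \textbf{partners}.

\begin{definition}
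A \textbf{loop} of \textbf{length} $n=p+q+r$ is a cyclic sequence of cut systems
\[ \lambda=(v_0,\dots,v_{n+2})=(\alpha^0,\dots,\alpha^p,\ \beta^0,\dots,\beta^q,\ \gamma^0,\dots,\gamma^r)\]
such that consecutive systems of the same \textbf{color} ($\alpha$, $\beta$ or $\gamma$) are adjacent, and the pairs $(\alpha^p,\beta^0)$, $(\beta^q,\gamma^0)$, $(\gamma^r,\alpha^0)$ are good. The three handlebodies of $\lambda$ determine a trisection $\T(\lambda)$ of a manifold $X(\lambda)$. We let $\Lcal(\T)$ be the least length of a loop determining $\T$, and $\Lcal(X)$ the least value of $\Lcal(\T)$ over all trisections of $X$.
\end{definition}

\begin{remark}
This is the invariant of \cite{KT}, which counts the type 0 edges of a loop in the cut complex. We have suppressed the type 1 edges joining each good pair. Since we allow repetitions, $\Lcal(\T)\leq n$ exactly when $\T$ has a loop of length $n$. Two curves in consecutive systems meet at most once, and $i(v_t,v_{t+1})\leq g$.
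\end{remark}

We will use the theorem of Kirby and Thompson that $X(\lambda)$ is standard when $\lambda$ has length zero. The next lemma depends on there being only three colors.

\begin{lemma}\label{lem:twist}
Let $\lambda$ be a loop, $I$ a cyclic interval of indices, and $\phi$ a diffeomorphism of $\Sigma$. Suppose that $I$ contains every index, or that $\phi$ fixes the systems immediately before and after $I$. Then replacing $v_t$ with $\phi(v_t)$ for all $t\in I$ gives a loop of the same length whose trisection is diffeomorphic to $\T(\lambda)$.
\end{lemma}
\begin{proof}
The first case is clear. In the second, let $a,b$ be the neighbors of $I$, and let $J$ be the set of indices outside $I\cup\{a,b\}$. Each consecutive pair of systems is unchanged or is replaced by its image under $\phi$, so we obtain a loop.

If every color occurs outside $I$, the three handlebodies are unchanged. Otherwise one color occurs only in $I$. If a second color occurred only in $J$, then $a$ and $b$ would both have the third color. The indices of that color form an interval, which would contain $I$ or $J$, a contradiction. So every color occurs in $I\cup\{a,b\}$, and the new triple of handlebodies is the image of the old one under $\phi$.
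\end{proof}

\subsubsection*{Loops on a fixed surface}

Let $g\geq2$. Fix a hyperbolic metric on $\Sigma$, identify curves with geodesics, and write $\len$ for hyperbolic length. We use the following standard facts about laminations \cite{CB,PH}.
\begin{enumerate}[(L1)]
\item Every sequence of multicurves has a subsequence converging in the Hausdorff topology to a geodesic lamination. Tangent lines converge too, so a transverse intersection point of two limits is a limit of transverse intersection points.
\item The function $\len$ extends to a continuous homogeneous function on the space $\mathcal{ML}$ of measured laminations, with compact sublevel sets. It is additive on measures supported in a common geodesic lamination. Diffeomorphisms act continuously on $\mathcal{ML}$. If rescaled multicurves converge in $\mathcal{ML}$, the support of the limit lies in any Hausdorff limit of the multicurves.
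\item The support of a measured lamination is a finite disjoint union of minimal laminations. A minimal lamination $\mu$ that is not a closed curve has no isolated leaves and \textbf{fills} a subsurface $W$ with geodesic boundary. That is, $\mu\subset\Int W$, and every minimal lamination that meets $\Int W$ meets $\mu$.
\end{enumerate}

\begin{lemma}\label{lem:shorten}
Let $\nu$ be a nonzero measured lamination whose support $\mu$ is minimal, is not a closed curve, and fills $W$. Then $\len(\phi\nu)<\len(\nu)$ for some diffeomorphism $\phi$ supported in $\Int W$.
\end{lemma}
\begin{proof}
Let $J\subset\Int W$ be a short geodesic arc crossing $\mu$, with endpoints off $\mu$. Since $\nu$ has no atoms, $\nu(J)$ can be made arbitrarily small. Every half-leaf of $\mu$ meets $J$, so $J$ cuts $\mu$ into compact arcs. Collapse $J$ to a point and each band of parallel arcs to an edge. This gives a train track $\tau\subset\Int W$ with one switch, which carries $\nu$ with weights summing to $\nu(J)$. Its edges are essential, pairwise non-homotopic loops with disjoint interiors, so there are at most $6g-3$ of them.

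There are finitely many such embedded graphs up to homeomorphisms supported in $\Int W$. Hence there is a constant $A$, independent of $J$, and a diffeomorphism $\phi$ supported in $\Int W$ such that every edge of $\phi(\tau)$ has length at most $A$. A measured geodesic lamination is no longer than a weighted track carrying it, so $\len(\phi\nu)\leq A\,\nu(J)$. Now take $\nu(J)<\len(\nu)/A$.
\end{proof}

\begin{theorem}\label{thm:fixedgenus}
For all $g$ and $n$, the loops of length $n$ on a surface of genus $g$ determine finitely many trisections up to diffeomorphism.
\end{theorem}
\begin{proof}
There are finitely many trisections of genus at most one \cite{GK}, so assume $g\geq2$. Define the \textbf{size} of a loop to be $\sum_t\len(v_t)$. Finitely many loops of length $n$ have size below a given bound. Call a loop \textbf{taut} if it has least size among the loops of length $n$ whose trisections are diffeomorphic to its own. It suffices to bound the size of taut loops.

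Suppose that $\lambda^k=(v_t^k)$ are taut loops with sizes $s_k\to\infty$. Pass to a subsequence so that, for every $t$, the systems $v^k_t$ have a Hausdorff limit $\Lambda_t$ and $v_t^k/s_k$ converges to some $\nu_t\in\mathcal{ML}$. Since $\sum_t\len(\nu_t)=1$, some $\nu_{t_0}$ is nonzero. Let $\mu$ be a minimal component of its support, so that $\mu\subset\Lambda_{t_0}$.

Call $t$ \textbf{active} if $v_t^k$ crosses $\mu$ transversely. After passing to a further subsequence, this does not depend on $k$. In each case below we check that $t_0$ is active, and we let $I$ be the maximal interval of active indices containing $t_0$. We then find $\phi$ fixing all inactive systems such that, for large $k$,
\begin{equation}\label{eq:short}
\sum_{t\in I}\len(\phi v_t^k)<\sum_{t\in I}\len(v^k_t).
\end{equation}
By Lemma \ref{lem:twist}, this contradicts the tautness of $\lambda^k$.

\textbf{Case 1.} $\mu$ is not a closed curve. Let $W$ be the subsurface filled by $\mu$. By (L3), an index is active exactly when its systems meet $\Int W$. In particular $t_0$ is active.

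We claim that $\mu\subset\Lambda_t$ for all $t\in I$. Suppose that $\mu\subset\Lambda_t$ and that $u=t\pm1$ is active. Every $v_u^k$ meets $\mu$, so $\Lambda_u$ meets $\mu$. If it did so transversely, then $\Lambda_u$ and $\Lambda_t$ would cross at infinitely many points, because $\mu$ has no isolated leaves. By (L1) this contradicts $i(v_u^k,v_t^k)\leq g$. Hence $\Lambda_u$ contains a leaf of $\mu$, and so all of $\mu$. The claim follows by induction.

Therefore, for $t\in I$, we can write $\nu_t=\nu_t'+\nu_t''$, where $\nu'_t$ is supported in $\mu$ and $\nu''_t$ is disjoint from $\Int W$. Apply Lemma \ref{lem:shorten} to the nonzero measure $\nu=\sum_{t\in I}\nu'_t$. The resulting $\phi$ fixes the inactive systems and every $\nu_t''$. By (L2),
\[ \frac1{s_k}\sum_{t\in I}\big(\len(\phi v_t^k)-\len(v^k_t)\big)\longrightarrow\len(\phi\nu)-\len(\nu)<0,\]
which proves \eqref{eq:short}.

\textbf{Case 2.} $\mu$ is a closed curve. Consider its standard collar, of half-width $\omega$. A simple closed geodesic other than $\mu$ meets the collar in arcs joining the two boundary circles \cite[Chapter 4]{Bus}. Orient these arcs from one fixed circle to the other. The \textbf{winding} of an arc is the signed length of its projection to $\mu$, divided by $\len(\mu)$. Arcs with windings $u$ and $u'$ meet at least $|u-u'|-1$ times. An arc with winding $u$ has length $\rho$ given by
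\[ \cosh\rho=\cosh^2\omega\,\cosh\big(u\len(\mu)\big)+\sinh^2\omega,\]
which is strictly increasing in $|u|$.

If $\mu$ belonged to $v_{t_0}^k$ for infinitely many $k$, these systems would meet the collar only in $\mu$, and $\nu_{t_0}$ would give $\mu$ no weight. So it does not. Since $\mu\subset\Lambda_{t_0}$, the system $v^k_{t_0}$ crosses the collar in an arc that follows $\mu$ for longer and longer as $k\to\infty$. Thus $t_0$ is active, and the winding of this arc tends to infinity in absolute value.

Windings of arcs in the same system, or in consecutive systems, differ by at most $g+1$. So for large $k$, all arcs of all $v_t^k$ with $t\in I$ have windings of the same sign and of absolute value greater than one. Let $\phi$ be the Dehn twist about $\mu$ that moves these windings toward zero. It fixes the inactive systems. A representative of $\phi v_t^k$ is obtained by replacing each arc with the geodesic arc that has the same endpoints and whose winding is closer to zero by one. Each new arc is strictly shorter, which proves \eqref{eq:short}.
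\end{proof}

\section{Combinatorics of fixed curves}

The goal of this section is Proposition \ref{prop:necklace}, which describes the fixed curves of a short loop on a large surface. Throughout, $\lambda$ is a loop of length $n$ and $g\geq3$. We realize its curves as geodesics, perturbed to remove triple points.

\subsubsection*{The graph $\mathcal G(\lambda)$}

A curve of a given color is \textbf{fixed} if it belongs to every system of that color. The vertices of $\mathcal G(\lambda)$ are the fixed curves, each recorded with its color. We draw an arrow from a fixed curve to its partner of the next color, in the cyclic order $\alpha,\beta,\gamma$, whenever that partner is fixed. The components of $\mathcal G(\lambda)$ are directed paths and directed cycles, and the number of vertices in a cycle is divisible by three. A 3-cycle is \textbf{degenerate} if two of its curves are equal.

\begin{lemma}\label{lem:graph}
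\begin{enumerate}[(i)]
\item $\mathcal G(\lambda)$ has at least $3g-n$ vertices and at most $n$ path components.
\item Two vertices that are not joined by an arrow are disjoint curves.
\item If an arrow joins equal curves, its component is a degenerate cycle or a path with two vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to an adjacent system changes at most one curve. So at most $n$ of the $3g$ curves of $\alpha^p$, $\beta^q$ and $\gamma^r$ are not fixed. The first vertex of each path is the partner of one of them, and (i) follows. Two fixed curves of the same color lie in one cut system. Two of different colors lie in a good pair, so they are partners if they meet or coincide. This gives (ii). For (iii), suppose $x\to y\to z$ and $y$ equals $x$ or $z$. Then $x$ and $z$ meet or coincide, so (ii) gives an arrow $z\to x$.
\end{proof}

The \textbf{genus} of a component is the genus of a regular neighborhood of its curves. A \textbf{bead} is a nondegenerate cycle with $j$ vertices and genus $j/3$.

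\begin{lemma}\label{lem:count}
Suppose there is no degenerate cycle. Then every bead has genus one or two, and the genera of the beads add up to $g-h$ for some $0\leq h\leq5n$.
\end{lemma}
\begin{proof}
A chain of $j$ curves, in which consecutive curves meet once and other pairs are disjoint, has genus $\lfloor j/2\rfloor$. So a path with $j$ vertices has genus at least $\frac5{12}(j-2)$. A cycle with $j$ vertices has genus at least $\lfloor (j-1)/2\rfloor$, which is at least $\frac{5}{12}j$ when $j\geq9$. Hence beads have $j=3$ or $6$. A cycle with $j=3$ or $6$ that is not a bead has genus at least $j/3+1\geq\frac5{12}j$.

Distinct components are disjoint in $\Sigma$. Therefore the components that are not beads have total genus at most $h$. By Lemma \ref{lem:graph}, they have at least $3h-n$ vertices and include at most $n$ paths. Thus $h\geq\frac5{12}(3h-n-2n)$, which gives $h\leq5n$.
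\end{proof}

The \textbf{surface} of a bead is the union of its regular neighborhood with the disk components of the complement of that neighborhood. Distinct beads have disjoint surfaces. A \textbf{necklace} is a subsurface with two boundary circles that is the union of bead surfaces $B_1,\dots,B_M$, each with two boundary circles, and annuli joining $B_i$ to $B_{i+1}$.

\begin{proposition}\label{prop:necklace}
Let $M\geq1$ and $g>25n+30nM$. Then one of the following holds.
\begin{enumerate}[(a)]
\item There is a subsurface with one boundary circle that contains a degenerate cycle or a bead, and whose genus is the number of $\alpha$-curves in that cycle.
\item There is a necklace with $M$ beads.
\end{enumerate}
\end{proposition}
\begin{proof}
A degenerate cycle consists of one nonseparating curve, or of two curves meeting once. It lies in a one-holed torus, so (a) holds. We also obtain (a) if some bead surface has one boundary circle. No bead surface is closed, since $g\geq3$. So assume that there is no degenerate cycle and that every bead surface has at least two boundary circles.

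Replace each bead surface by a connected planar surface with the same boundary. This gives a closed surface of genus $h\leq5n$, divided into these planar pieces and the complementary pieces. No piece is a disk. Hence $h\geq1$, at most $2h-2$ pieces have negative Euler characteristic, and these have at most $6h-6$ boundary circles in total. The other pieces are annuli. They form at most $\max\{1,3h-3\}\leq3h$ strings, in each of which planar pieces and complementary annuli alternate.

The number of beads is at least $(g-h)/2>2h+3hM$. So some string contains more than $M$ of the planar pieces, and $M$ consecutive ones give a necklace.
\end{proof}

\subsubsection*{Collapsing a subsurface}

Let $R$ be a necklace, or a subsurface as in (a). The \textbf{$R$-curves} are the curves of the cycles used to define $R$. Compressing $\Sigma$ along the $R$-curves of color $\alpha$ gives a surface $\Sigma_\alpha$, in which $R$ becomes an annulus or a disk $R_\alpha$. Since the compressed curves are fixed, every $\alpha^i$ descends to a cut system of $\Sigma_\alpha$, and adjacent systems stay adjacent. Define $\Sigma_\beta$ and $\Sigma_\gamma$ in the same way.

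There is a natural identification $f_{\alpha\beta}\colon\Sigma_\alpha\to\Sigma_\beta$. If partners $a,b$ among the $R$-curves meet once, a thin neighborhood of $a\cup b$ compresses to a disk along either curve. We identify these two disks relative to their boundary, and use the identity elsewhere. The other curves of $\alpha^p$ and $\beta^0$ miss these neighborhoods, so they still form a good pair. Define $f_{\beta\gamma}$ and $f_{\gamma\alpha}$ similarly.

The composite $f=f_{\gamma\alpha}f_{\beta\gamma}f_{\alpha\beta}$ is supported in $R_\alpha$. If $R_\alpha$ is a disk, $f$ is isotopic to the identity and we set $m(R)=0$. If it is an annulus with core $d$, then $f^{-1}$ is isotopic in $R_\alpha$ to a power $T_d^{m(R)}$ of the Dehn twist about $d$. Transport all systems to $\Sigma_\alpha$ using $f_{\alpha\beta}$ and $f_{\beta\gamma}$. We obtain the \textbf{collapsed sequence} $\bar v_0,\dots,\bar v_{n+2}$. It satisfies all the conditions for a loop of length $n$, except that the last good pair is
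\begin{equation}\label{eq:close}
\big(\bar v_{n+2},\ T_d^{m(R)}\,\bar v_0\big).
\end{equation}
In particular, it is a loop when $m(R)=0$.

\begin{lemma}\label{lem:annular}
There is a universal integer $c$ with the following property. If $R$ is a necklace, $\Sigma_\alpha$ has genus at least two, and $|m(R)|>c(n+4)$, then $d$ can be isotoped off some $\bar v_t$.
\end{lemma}
\begin{proof}
Otherwise $d$ is essential and each $\bar v_t$ contains a curve $x_t$ crossing $d$ essentially. Put $x_{n+3}=T_d^{m(R)}x_0$. Consecutive curves $x_t$ meet at most once. We use the annular subsurface distance at $d$ \cite[Section 2.4]{MM2}, which satisfies the triangle inequality. For a universal constant $c$, curves that meet at most once are at distance at most $c$, and $x$ and $T_d^mx$ are at distance at least $|m|-c$. Hence $|m(R)|-c\leq c(n+3)$.
\end{proof}

\section{Estimates for the trisection genus}

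In this section we remove beads from a loop without changing its length. Let $R$ be a necklace. Capping $\partial R$ with two disks centered at $z$ and $w$ turns the $R$-curves into a doubly pointed diagram for a pair $(Z_R,S_R)$. This diagram is a loop of length zero, so $Z_R$ is standard. The pair is the connected sum of the pairs of the individual beads. In particular, $S_R\cdot S_R$ is additive over the beads.

Let $Y_R\subset X(\lambda)$ be the union of $R\times D^2$ and the 2-handles attached along the $R$-curves.

\begin{lemma}\label{lem:model}
\begin{enumerate}[(i)]
\item $Y_R\cong E(S_R)$, the circles of $\partial R$ are meridians, and $|m(R)|=|S_R\cdot S_R|$.
\item If $m(R)=0$ and $\lambda'$ is the collapsed loop, then $X(\lambda)$ is obtained from $X(\lambda')$ by replacing a tubular neighborhood of $d$ with $E(S_R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the union of $\Sigma\times D^2$ and the 2-handles along the $R$-curves. The surfaces $\Sigma_\alpha,\Sigma_\beta,\Sigma_\gamma$ cut $\partial V$ into three pieces. The piece between $\Sigma_\alpha$ and $\Sigma_\beta$ is $\Sigma\times I$ with the $R$-curves of color $\alpha$ compressed on one side and those of color $\beta$ on the other. Partners meet once, so their handles cancel, and this piece is a product inducing $f_{\alpha\beta}$. The same holds for the other two pieces. Thus $\partial V$ is the mapping torus of $f$. To obtain $X(\lambda)$ from $V$, we attach the thickened handlebodies of the collapsed sequence along the three fibers and fill with 1-handlebodies.

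Suppose $m(R)=0$. Then there is a fiber-preserving diffeomorphism $\partial V\cong\Sigma_\alpha\times S^1$ that is the identity over $\Sigma-R$, and the same attachments turn $\Sigma_\alpha\times D^2$ into $X(\lambda')$. So $X(\lambda)$ is obtained from $X(\lambda')$ by replacing $R_\alpha\times D^2$ with $Y_R$. Together with (i), this proves (ii).

For (i), apply the first paragraph to the capped diagram. Now $\partial V$ is a sphere bundle, and $Z_R$ is obtained by filling it with a ball bundle. The sphere $S_R$ is the union of $\{z,w\}\times D^2$ and an annulus meeting each ball in an unknotted arc. Its exterior is therefore $Y_R$ with a collar added along part of the boundary, and $\partial R$ consists of meridians. Finally, $\partial Y_R$ is the union of $\partial R\times D^2$ and the mapping torus of $f|_{R_\alpha}$, so its first homology is $\Z/m(R)$. The first homology of $\partial E(S_R)$ is $\Z/(S_R\cdot S_R)$.
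\end{proof}

\begin{lemma}\label{lem:beads}
Let $(Z,S)$ be the pair of a single bead in a necklace.
\begin{enumerate}[(i)]
\item If the bead has genus one, then $(Z,S)$ is one of $L_\pm,Q_\pm$.
\item If it has genus two, then $Z$ contains an embedded sphere $G$ such that $G\cdot G=0$, $G$ meets $S$ transversely in one point, and surgery on $G$ gives $S^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the capped surface, the regions of the complement of the curves are disks, and $z$ and $w$ lie in different regions.

(i) Three curves on a torus meeting pairwise once cut it into two triangles and a hexagon. Suitably oriented, they bound a 2-chain with multiplicities $1$ and $-1$ on the triangles and $0$ on the hexagon. Adding the three meridian disks gives a 2-cycle. Its intersection number with $S$ is, up to sign, the difference of the multiplicities at $z$ and $w$, which is nonzero. So $S$ is not unknotted, and \cite[Proposition 3.2]{MZ} applies.

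(ii) Write the cycle as $x_1,\dots,x_6$, with $x_1$ of color $\alpha$. The curves $x_1,x_3,x_5$ are disjoint and nonseparating. Their intersections with $x_2,x_4,x_6$ show that no two are isotopic. Hence they cut the surface into two pairs of pants, each bounded by all three curves. The same is true of $x_2,x_4,x_6$. Each pair of pants of the first decomposition is cut by the second into two hexagons, one in each pair of pants of the second. Since $z$ and $w$ lie in different hexagons, one of the four pairs of pants, say $P$, contains $z$ but not $w$. Shifting indices by three if needed, assume $\partial P=x_1\cup x_3\cup x_5$.

These three curves have different colors. Let $G$ be the union of $P$ and their meridian disks. It meets $S$ only at $z$, transversely. The manifold $Z$ consists of a 0-handle with boundary $H_\alpha\cup H_\beta$, two 2-handles along the $\gamma$-curves $x_3$ and $x_6$, and a 4-handle. The union of $P$ with the disks of $x_1$ and $x_5$ is a spanning disk for $x_3$ that induces the surface framing. A push-off of $x_6$ into $H_\alpha$ meets this disk once. So $x_3$ is a 0-framed meridian of $x_6$, and $G$ is the union of its spanning disk and the core of its handle. Hence $G\cdot G=0$. Surgery on $G$ turns $x_3$ into a dotted circle that cancels $x_6$, leaving $S^4$.
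\end{proof}

Call a bead \textbf{conic} if its pair is $Q_\pm$. For a conic bead, the meridian has order two in the exterior. For every other bead the meridian is null-homotopic in the exterior, by Lemma \ref{lem:beads}.

\begin{lemma}\label{lem:zero}
If $S_R\cdot S_R=0$, then $E(S_R)$ is elementary. It is even if all beads of $R$ are conic.
\end{lemma}
\begin{proof}
If all beads have genus one, this is Lemma \ref{lem:conics}. Otherwise write $(Z_R,S_R)=(Z,S)\#(Z',S')$, where $(Z,S)$ comes from a bead of genus two and $Z'$ is standard. Take this sum away from the sphere $G$ of Lemma \ref{lem:beads}. A neighborhood of $S_R\cup G$ is a punctured $S^2\times S^2$ in which $S_R$ and $G$ are the two factors. So $Z_R=(S^2\times S^2)\#Z''$ and $E(S_R)=(S^2\times D^2)\#Z''$ for some $Z''$. Surgery on $G$ in $Z_R$ gives $Z''$, and it also gives $S^4\#Z'$. Hence $Z''$ is standard and $E(S_R)$ is elementary.
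\end{proof}

\begin{theorem}\label{thm:genus}
There is a constant $C$ with the following property. If $\lambda$ is a loop of length $n$ on a surface of genus $g>C(n+1)^2$, then there is a loop $\lambda'$ of length $n$ on a surface of smaller genus such that $X(\lambda)$ is the connected sum of $X(\lambda')$ and a standard manifold.
\end{theorem}
\begin{proof}
Let $K=c(n+4)$, with $c$ as in Lemma \ref{lem:annular}, and let $M=4K+2$. Choose $C$ so that $C(n+1)^2\geq25n+30nM+2M+2$ for all $n$, and apply Proposition \ref{prop:necklace}.

Suppose first that there is a subsurface $R$ as in (a). Then $m(R)=0$, and we let $\lambda'$ be the collapsed loop. Since $R$ compresses to a disk in each color, $\partial R$ bounds a disk in all three handlebodies. It splits $\T(\lambda)$ as the sum of $\T(\lambda')$ and a trisection of length zero, and we are done.

Now suppose that there is a necklace with $M$ beads. Its genus is at most $2M$, so collapsing any part of it leaves a surface of genus at least two. Let $e_j$ be the self-intersection of the sphere determined by the first $j$ beads, with $e_0=0$.

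\textbf{Case 1.} Some $|e_j|>K$. Let $R$ be the necklace formed by the first $j$ beads. By Lemmas \ref{lem:model} and \ref{lem:annular}, $d$ can be isotoped off some $\bar v_t$. After renaming the colors cyclically, we may assume that $\bar v_t$ has color $\alpha$. Apply $T_d^{m(R)}$ to $\bar v_0,\dots,\bar v_{t-1}$. Since the twist fixes $\bar v_t$, condition \eqref{eq:close} shows that the result is a loop $\lambda'$ of length $n$. Its handlebodies are those of the collapsed sequence.

The curve $d$ bounds a disk in the collapsed $\alpha$-handlebody. So the two circles of $\partial R$ bound disjoint disks in $H_\alpha$. These disks cut $H_\alpha$ into the $\alpha$-handlebody of the capped diagram of $R$ and a remainder $H'$, which may be disconnected.

The $R$-curves of colors $\beta$ and $\gamma$ form disjoint pairs of curves meeting once, so they do not separate $R$. Choose an arc $a\subset R$ that misses them and joins the two boundary circles. Let $R_0$ be the complement in $R$ of a neighborhood of $a\cup\partial R$. The circle $\partial R_0$ bounds a disk in $H_\alpha$, being a band sum of the circles of $\partial R$. It bounds disks in $H_\beta$ and $H_\gamma$ because $R_0$ compresses to a disk in each of these colors. Therefore it splits $\T(\lambda)$ as a connected sum.

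The summand containing $R_0$ is the trisection of $Z_R$. In the other summand, the $\beta$- and $\gamma$-handlebodies are the collapsed ones, matched by $f_{\beta\gamma}$, since this map is the identity outside $R_0$. The $\alpha$-handlebody of this summand and the collapsed $\alpha$-handlebody are both obtained by joining the two disks on $H'$ with a 1-handle. Any identification of the annuli relative to their boundary extends over this handle. So the other summand is $\T(\lambda')$, and $X(\lambda)\cong X(\lambda')\#Z_R$.

\textbf{Case 2.} All $|e_j|\leq K$. The $4K+3$ integers $e_0,\dots,e_M$ take at most $2K+1$ values, so three of them are equal. This gives two necklaces $R$ and $R'$ inside the original one, with no bead in common, whose spheres have self-intersection zero. Name them so that if $R$ has a bead that is not conic, then so does $R'$.

By Lemma \ref{lem:model}, $m(R)=0$. Let $\lambda'$ be the loop obtained by collapsing $R$. Then $X(\lambda)$ is obtained from $X(\lambda')$ by replacing a neighborhood of $d$ with $E(S_R)$. By Lemma \ref{lem:zero}, this exterior is elementary, and it is even if all beads of $R$ are conic.

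The beads outside $R$ are still beads of $\lambda'$. The two boundary circles of any bead in the necklace become parallel after compression, so they are freely homotopic in $X(\lambda')$. Hence, for each bead surface $B$ of $R'$, the loop $d$ is freely homotopic to a meridian in $Y_B\subset X(\lambda')$. It follows that $d^2$ is null-homotopic in $X(\lambda')$. If $R$ has a bead that is not conic, then so does $R'$, and $d$ itself is null-homotopic. In both situations Lemma \ref{lem:insert} completes the proof.
\end{proof}

\subsubsection*{Examples}

\begin{example}[Smooth structures on K3]
Let $X_k$ be the result of knot surgery on an elliptic fiber of the K3 surface, using the $(2,2k+1)$-torus knot. Fintushel and Stern showed that the $X_k$ are homeomorphic to K3 and are distinguished by their Seiberg-Witten invariants \cite{FS}. By Corollary \ref{cor:main}, $\Lcal(X_k)\to\infty$.
\end{example}

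\begin{example}[Homology spheres]
A homology 4-sphere with $\Lcal\leq2$ is diffeomorphic to $S^4$ \cite{KT,Oga}. Corollary \ref{cor:main} shows that each value of $\Lcal$ is attained by only finitely many homology 4-spheres. In particular, it is attained by only finitely many homotopy 4-spheres.
\end{example}

\begin{example}[Knotted surfaces]
Theorem \ref{thm:fixedgenus} has no direct analogue for the invariants of knotted surfaces. By \cite{APZ}, the spins of the nontrivial $(2,k)$-torus knots all have bridge number four and $\Lcal$-invariant $15$. The paths in that definition are allowed to leave the disk sets, so the proof of Lemma \ref{lem:twist} does not apply to them.
\end{example}

The genus bound in Theorem \ref{thm:genus} is quadratic in $n$. Theorem \ref{thm:fixedgenus}, on the other hand, is proved by compactness and gives no estimate for the number of manifolds.

\begin{question}
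How fast does the least possible size of $\mathcal X_n$ grow with $n$?
\end{question}

\end{document}
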